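\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\intR}{\int_{-\infty}^{\infty}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The integrated second moment of $GL(3)\times GL(2)$ $L$-functions]
{A short proof of the bound for the integrated second moment of
$GL(3)\times GL(2)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Young's Lindel\"of-on-average bound for the mean
square of $L(u_j\times\phi,\frac12+it)$ over $u_j$ and $t$, where $\phi$ is a
fixed $SL(3,\Z)$ Maass form. An exact separation of variables in the Kuznetsov
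formula reduces the problem to Gallagher's large sieve. The proof uses neither
Voronoi summation nor stationary phase.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Hecke--Maass cusp form $\phi$ on $SL(3,\Z)$, and let $u_j$ run over the
Hecke--Maass cusp forms on $SL(2,\Z)$. This paper concerns the mean square of
$L(u_j\times\phi,\frac12+it)$ when $t$ and the spectral parameter $t_j$ both
vary on the scale $T$. The family has size $T^3$, and its members are
represented by Dirichlet polynomials of length $T^3$. The spectral large sieve,
applied to each $t$ separately, gives only $T^{4+\eps}$. Young \cite{Y1}
recovered the missing factor $T$, and our purpose is to do so by a much shorter
argument.

\begin{theorem}\label{thm:main}
For $T\ge1$ and $\eps>0$,
\begin{equation}\label{eq:main}
\int_{-T}^{T}\sum_{T<t_j\le 2T}|L(u_j\times\phi,\tfrac12+it)|^2\,dt
\ll_{\phi,\eps}T^{3+\eps}.
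\end{equation}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item Theorem 1.1 of \cite{Y1} is this bound with $|t|\le T^{1-\eps}$ and $u_j$
even. Removing these two restrictions costs nothing here.
\item We quote the Kuznetsov formula, Gallagher's large sieve, and the standard
facts listed in Section \ref{sec:notation}. No result of \cite{Y1} is used.
\end{itemize}

Young's argument has two halves. In the first, an asymptotic expansion of the
Bessel transform in the Kuznetsov formula produces the phase $2\sqrt{mn}/c$.
This is approximated by $(m+n)/c$, the twisted Kloosterman sum is decomposed by
an identity of Luo \cite{Luo}, and the variables in the remaining phase are
separated by a Fresnel integral. In the second half, the resulting sums are
estimated by a variant of the additive large sieve, preceded in most ranges by
the $GL(3)$ Voronoi formula and a stationary phase expansion. Recent work in the
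level aspect \cite{KMP} follows a similar outline.

We replace the first half by an identity. For a suitable test function, the
Bessel transform is exactly the integral of $\cos(x\cosh\xi)$ against a smooth
function supported in $|\xi|\le1/T$, and
\begin{equation}\label{eq:key}
2\sqrt{mn}\,\cosh\Big(u+\frac12\log\frac mn\Big)=me^{u}+ne^{-u}.
\end{equation}
So a translation of $\xi$ makes the phase linear in $m$ and $n$, with no error
term. For arbitrary coefficients $a_n$ supported on $n\asymp N$, this leads to a
bound whose shape, with weights and factors $T^\eps$ suppressed, is
\[
\int_{-T}^T\sum_{t_j\asymp T}\Big|\sum_n \frac{a_n\lambda_j(n)}{n^{it}}\Big|^2dt
\lesssim T^3\sum_n|a_n|^2+\frac{T^3}{N}\sum_{c\le N/T^2}\,\sum_{x\bmod c}\,
\int\limits_{|t|\le N/(cT)}
\Big|\sum_n \frac{a_n e(nx/c)}{n^{it}}\Big|^2dt .
\]
In the second half we expand the right side in Dirichlet characters. For the
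coefficients of $\phi$ and $N=T^3$, it becomes a second moment of
$L(\phi\times\chi,\frac12+it)$ over a family of size $T^3$. These values have
length $T^3$, so Gallagher's large sieve is exactly strong enough. One argument
covers all ranges of the parameters.

The closest earlier work, apart from \cite{Y1}, concerns the special point
$\frac12+it_j$, first studied for this family in \cite{Y2}. There Qi \cite{Qi}
starts from the same integral representation of the Bessel function and also
arrives at linear phases. In his setting the translation in \eqref{eq:key} is
supplied by the twist $n^{it_j}$. Here it is made by hand, and the $t$-integral
keeps it small. L.~Li \cite{Li} recently removed Voronoi summation from the
special point problem by passing to the second moment of
$L(\phi\times\chi,\frac12+it)$. That idea belongs to him, and our Lemmas
\ref{lem:GL1}, \ref{lem:convert} and \ref{lem:euler} have counterparts in his
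paper. He builds on Qi's large sieve and treats part of the range by the sieve
of \cite{Y1}; neither is needed here. A conversion like Lemma
\ref{lem:convert} appears earlier in \cite{LY}, and the general scheme of
Sections \ref{sec:kuz} and \ref{sec:sep} goes back to Deshouillers and Iwaniec
\cite{DI}.

\section{Notation}\label{sec:notation}

We write $e(x)=e^{2\pi ix}$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. A star on
a sum restricts it to reduced residues or to primitive characters. We fix a
small $\eps>0$ and prove \eqref{eq:main} with exponent $3+O(\eps)$. Constants
implied by $\ll$ may depend on $\phi$ and $\eps$, and we may assume that $T$ is
large. For $V\ge1$ put
\[
d_Vt=\frac{dt}{1+t^2/V^2}.
\]
Since $\sqrt{1+(a+b)^2}\le(1+|b|)\sqrt{1+a^2}$, every $F\ge0$ satisfies
\begin{equation}\label{eq:shift}
\intR F(t+v)\,d_Vt\le(1+|v|/V)^2\intR F(t)\,d_Vt .
\end{equation}

The $u_j$ form an orthonormal basis, with Laplace eigenvalues $\frac14+t_j^2$,
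first Fourier coefficients $\rho_j(1)$, and real Hecke eigenvalues
$\lambda_j(n)\ll n^{1/2+\eps}$. The $t_j$ are real and positive, and $O(T^2)$ of
them are at most $2T$. By \cite[Theorem 2]{Iw},
\begin{equation}\label{eq:alpha}
\alpha_j:=|\rho_j(1)|^2/\cosh(\pi t_j)\gg t_j^{-\eps}.
\end{equation}

The Fourier coefficients $A(l,n)$ of $\phi$, normalized by $A(1,1)=1$, have the
following properties \cite[Chapters 6 and 12]{Go}. They are multiplicative in
the pair $(l,n)$. For a prime $p$ write $A_m=A(1,p^m)$, with $A_m=0$ for $m<0$.
Then
\begin{gather}
\sum_{m\ge0}A_mX^m=\frac1{P_p(X)},\qquad
P_p(X)=1-A_1X+\overline{A_1}X^2-X^3=\prod_{i=1}^3(1-\beta_{p,i}X),
\label{eq:local}\\
A(p^a,p^m)=\overline{A_a}A_m-\overline{A_{a-1}}A_{m-1}.\label{eq:hecke}
\end{gather}
Rankin--Selberg theory gives
\begin{equation}\label{eq:RS}
\sum_{n\le x}|A(1,n)|^2\ll x.
\end{equation}

We use two families of $L$-functions, namely
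\[
L(u_j\times\phi,s)=\sum_{l,n\ge1}\frac{A(l,n)\lambda_j(n)}{(l^2n)^s},\qquad
L(\phi\times\chi,s)=\sum_{n\ge1}\frac{A(1,n)\chi(n)}{n^s},
\]
where $\chi$ is primitive modulo $q\ge1$. Their gamma factors are, respectively,
\[
\gamma(s)=\prod_\pm\prod_{i=1}^3\Gamma_\R(s+\delta\pm it_j+\mu_i),\qquad
\gamma(s)=q^{3s/2}\prod_{i=1}^3\Gamma_\R(s+\delta+\mu_i).
\]
Here $\delta\in\{0,1\}$ is the parity of $u_j$ or $\chi$, and the $\mu_i$ depend
only on $\phi$ and satisfy $|\re\mu_i|\le\frac25$ by \cite{LRS}. In both cases
$\Lambda(s)=\gamma(s)L(s)$ is entire and bounded in vertical strips, $L(s)$ has
polynomial growth in such strips, and
$\Lambda(s)=\eta\,\overline{\Lambda(1-\bar s)}$ with $|\eta|=1$. See
\cite{GJ,JPSS} and \cite[Chapters 7 and 12]{Go}.

\section{Basic tools}

\subsection{A majorant for the coefficients}
Let $M$ be the completely multiplicative function with
$M(p)=\max_i|\beta_{p,i}|$. It serves as a substitute for the Ramanujan
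conjecture.

\begin{lemma}\label{lem:M}
We have $1\le M(n)\le n^{1/2}$ and $\sum_n M(n)^2n^{-1-\eps}<\infty$. Also
\begin{equation}\label{eq:Abound}
|A(p^a,p^m)|\le2(a+1)^2(m+1)^2M(p)^{a+m},
\end{equation}
and hence $A(l,n)\ll(ln)^\eps M(ln)$.
\end{lemma}

\begin{proof}
The $\beta_{p,i}$ have product $1$, so $M(p)\ge1$. By \eqref{eq:RS} the series
in \eqref{eq:local} converges for $|X|<p^{-1/2}$, so $M(p)\le p^{1/2}$. The
equation $\beta^3=A_1\beta^2-\overline{A_1}\beta+1$, applied to the largest
$\beta_{p,i}$, gives $M(p)\le1+2|A(1,p)|$. These two upper bounds and
\eqref{eq:RS} show that $\prod_p(1-M(p)^2p^{-1-\eps})^{-1}$ converges. Finally
$|A_m|\le(m+1)^2M(p)^m$ by \eqref{eq:local}, and \eqref{eq:hecke} gives
\eqref{eq:Abound}.
\end{proof}

\subsection{The approximate functional equation}
We need only the following consequence of the usual argument
\cite[\S5.2]{IK}.

\begin{lemma}\label{lem:AFE}
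Let $t\in\R$ and $X\ge1$. Suppose that $L(s)=\sum_n\lambda(n)n^{-s}$ is either
$L(u_j\times\phi,s)$ with $(t_j+|t|)^3\ll X$, or $L(\phi\times\chi,s)$ with
$(q+q|t|)^{3/2}\ll X$. Let $W:\mathbb N\to[0,1]$ have finite support and equal
$1$ for $n\le X^{1+\eps}$. Then
\[
|L(\tfrac12+it)|^2\ll1+X^{2\eps}\intR
\Big|\sum_n\frac{\lambda(n)W(n)}{n^{1/2+\eps+it+iv}}\Big|^2e^{-|v|}\,dv .
\]
\end{lemma}

\begin{proof}
Put $s=\frac12+it$ and
\[
R(n)=\frac1{2\pi i}\int_{(\sigma)}\frac{\gamma(s+z)}{\gamma(s)}\,
n^{-z}e^{z^2}\frac{dz}z ,
\]
which is independent of $\sigma>0$. Integrate $\Lambda(s+z)e^{z^2}/z$ along
$\re z=\pm3$ and use the functional equation. This gives
$\Lambda(s)=I+\eta\bar I$ with $I=\gamma(s)\sum_n\lambda(n)n^{-s}R(n)$, so
$|L(s)|\le2|\sum_n\lambda(n)n^{-s}R(n)|$. By Stirling's formula,
$\gamma(s+z)/\gamma(s)\ll_\sigma X^\sigma e^{6|v|}$ for $z=\sigma+iv$. As
$\lambda(n)\ll n^2$, taking $\sigma$ large shows that inserting $W(n)$ changes
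the sum by $O(1)$. In the resulting finite sum take $\sigma=\eps$ and apply
Cauchy's inequality to the integral.
\end{proof}

\subsection{The large sieve}
Gallagher \cite[Theorem 3]{Ga} proved that, for $Q,U\ge1$ and any finite
sequence $b_n$,
\begin{equation}\label{eq:gallagher}
\sum_{q\le Q}\,\sumstar_{\chi\bmod q}\int_{-U}^U
\Big|\sum_nb_n\chi(n)n^{-it}\Big|^2dt\ll\sum_n(Q^2U+n)|b_n|^2 .
\end{equation}

\begin{lemma}\label{lem:GL1}
For $Q,V\ge1$,
\[
\sum_{q\le Q}\,\sumstar_{\chi\bmod q}\intR|L(\phi\times\chi,\tfrac12+it)|^2\,d_Vt
\ll(QV)^{O(\eps)}\big(Q^2V+(QV)^{3/2}\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:AFE} with $X=(QU)^{3/2}$ and $W$ the indicator function of
$n\le X^{1+\eps}$. By \eqref{eq:gallagher} and \eqref{eq:RS}, the moment with
measure $dt$ over $|t|\le U$ is
$\ll(QU)^{O(\eps)}(Q^2U+(QU)^{3/2})$. Take $U=2^kV$ and sum over $k\ge0$ with
weights $4^{-k}$.
\end{proof}

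\subsection{The Kuznetsov formula}
Let $h$ be even, holomorphic in $|\im r|\le\frac34$, and $O((1+|r|)^{-3})$
there. Put $\tau_r(n)=\sum_{ab=n}(a/b)^{ir}$, which is real for real $r$. Then
\cite[Theorem 1]{Ku} states that, for $m,n\ge1$,
\begin{multline}\label{eq:kuz}
\sum_j\alpha_jh(t_j)\lambda_j(m)\lambda_j(n)
+\frac1\pi\intR\frac{\tau_r(m)\tau_r(n)}{|\zeta(1+2ir)|^2}h(r)\,dr\\
=\frac{\delta_{m=n}}{\pi^2}\intR r\tanh(\pi r)h(r)\,dr
+\sum_{c\ge1}\frac{S(m,n;c)}c\,\check h\Big(\frac{4\pi\sqrt{mn}}c\Big),
\end{multline}
where $\check h(x)=\frac{2i}\pi\intR rh(r)J_{2ir}(x)/\cosh(\pi r)\,dr$. The
Mehler--Sonine integral \cite[\S6.21]{Wa} gives
\[
J_{2ir}(x)-J_{-2ir}(x)=\frac{2\sinh(\pi r)}{\pi i}
\intR\cos(x\cosh\xi)\cos(2r\xi)\,d\xi .
\]
By partial integration the range $|\xi|>Z\ge1$ contributes
$O_x((1+|r|)e^{-Z})$ to the last integral. For rapidly decreasing $h$ we may
therefore interchange the integrations, and obtain
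\begin{equation}\label{eq:MS}
\check h(x)=\frac2{\pi^2}\intR\cos(x\cosh\xi)
\intR r\tanh(\pi r)h(r)\cos(2r\xi)\,dr\,d\xi .
\end{equation}

\section{Initial reduction}

Fix a smooth $w_0\ge0$, supported in $[\frac12,2]$, with
$\sum_{k\ge0}w_0(y/2^k)=1$ for $y\ge1$, and put $w(y)=y^{-\eps}w_0(y)$. For a
finite sequence $a_n$ define
\[
\mathcal H=\int_{-T}^T\sum_{T<t_j\le2T}\alpha_j
\Big|\sum_na_n\lambda_j(n)n^{-it}\Big|^2dt .
\]
The remaining sections prove the following estimate.

\begin{theorem}\label{thm:goal}
Let $l\in\mathbb N$, $N\ge\frac12$ and $v\in\R$, with $l^2N\le2T^{3+3\eps}$. If
\begin{equation}\label{eq:an}
a_n=A(l,n)\,n^{-1/2-iv}\,w(n/N),
\end{equation}
then $\mathcal H\ll T^{3+O(\eps)}(1+|v|)^2M(l)^2$.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:AFE} with $X=T^3$ and $W(n)=\sum_Pw_0(n/P)$, where $P$ runs
over the powers of $2$ in $[1,2T^{3+3\eps}]$. The term $1$ contributes $O(T^3)$
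to \eqref{eq:main}. The part of the Dirichlet polynomial belonging to $P$ is
\[
P^{-\eps}\sum_{l\le\sqrt{2P}}l^{-1-2it-2iv}\sum_na_n\lambda_j(n)n^{-it},
\]
with $a_n$ as in \eqref{eq:an} and $N=P/l^2$. Use Cauchy's inequality in $P$ and
in $l$ (with weights $1/l$), insert $\alpha_j$ by \eqref{eq:alpha}, and apply
Theorem \ref{thm:goal}. The left side of \eqref{eq:main} is then
\[
\ll T^{3+O(\eps)}\sum_{l\le T^2}\frac{M(l)^2}l\intR(1+|v|)^2e^{-|v|}\,dv
\ll T^{3+O(\eps)},
\]
by Lemma \ref{lem:M}.
\end{proof}

\section{Applying the Kuznetsov formula}\label{sec:kuz}

In this section and the next, $a_n$ is any sequence supported in $[N/2,2N]$,
where $\frac12\le N\le T^4$. Put
\[
Y=NT^{\eps-1}.
\]

Fix an even smooth function $\psi$, supported in $[-\frac12,\frac12]$, such that
$g(r)=\int\psi(\xi)e^{2ir\xi}d\xi$ is nonnegative on $\R$ and at least $1$ on
$[-2,2]$. (A large multiple of the convolution square of a nonnegative even bump
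function on $[-\frac14,\frac14]$ will do.) Fix an integer $B\ge14/\eps$, and put
$\kappa=(-4)^{-B}\psi^{(2B)}$. Then $\int\kappa(\xi)e^{2ir\xi}d\xi=r^{2B}g(r)$,
and $\kappa$ is orthogonal to all polynomials of degree less than $2B$.

\begin{lemma}\label{lem:kuz}
We have $\mathcal H\ll T^3\sum_n|a_n|^2+\sum_{c\le Y/T}|K_c|$, where
\begin{equation}\label{eq:Kc}
K_c=\frac{2T^3}c\sum_{m,n}a_m\overline{a_n}\,S(m,n;c)\,
\psi\Big(\frac T2\log\frac mn\Big)
\intR\kappa(T\xi)\cos\Big(\frac{4\pi\sqrt{mn}}c\cosh\xi\Big)d\xi .
\end{equation}
\end{lemma}

\begin{proof}
Take
\[
h(r)=\frac{T\,(r/T)^{2B}g(r/T)}{r\tanh(\pi r)} .
\]
This function is even, and it is holomorphic and rapidly decreasing in
$|\im r|\le\frac34$. It is nonnegative on $\R$ and at least $\frac12$ on
$[T,2T]$. By Fourier inversion the inner integral in \eqref{eq:MS} equals
$\pi T^2\kappa(T\xi)$, so
\begin{equation}\label{eq:hcheck}
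\check h(x)=\frac{2T^2}\pi\intR\kappa(T\xi)\cos(x\cosh\xi)\,d\xi .
\end{equation}

Multiply \eqref{eq:kuz} by
\[
a_m\overline{a_n}\intR g(t/T)(m/n)^{-it}dt
=\pi T\,a_m\overline{a_n}\,\psi\Big(\frac T2\log\frac mn\Big)
\]
and sum over $m$ and $n$. On the left, the cusp forms contribute at least
$\frac12\mathcal H$, and the continuous spectrum contributes a nonnegative
amount. On the right, the diagonal is $T^3\psi(0)\kappa(0)\sum|a_n|^2$, and the
term with modulus $c$ is $K_c$.

It remains to discard the moduli $c>Y/T$. For these,
$x=4\pi\sqrt{mn}/c\ll T^{2-\eps}$. On the complex disc $|\xi|\le T^{\eps/2-1}$
we then have $\im(x\cosh\xi)\ll x|\xi|^2\ll1$, and so
$\cos(x\cosh\xi)-1\ll x^2$. By Cauchy's estimates, on $|\xi|\le1/T$ the function
$\cos(x\cosh\xi)$ differs from its Taylor polynomial of degree $2B-1$ by
$O(x^2T^{-\eps B})$. That polynomial contributes nothing to \eqref{eq:hcheck},
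so $\check h(x)\ll x^2T^{1-\eps B}$. The trivial bound $|S(m,n;c)|\le c$ now gives
\[
\sum_{c>Y/T}|K_c|\ll T^{2-\eps B}N^2\Big(\sum_n|a_n|\Big)^2
\ll T^{14-\eps B}\sum_n|a_n|^2\le\sum_n|a_n|^2. \qedhere
\]
\end{proof}

\section{Separating the variables}\label{sec:sep}

The identity \eqref{eq:key} will leave us with mean squares of exponential sums
over short arcs. We first record how to turn these into mean squares of
Dirichlet polynomials.

\begin{lemma}\label{lem:convert}
If $V\ge1$ and $b_n$ is supported in $[N/2,2N]$, then
\[
\int_{|\theta|\le V/N}\Big|\sum_nb_ne(n\theta)\Big|^2d\theta
\ll\frac1N\intR\Big|\sum_nb_nn^{-it}\Big|^2d_Vt .
\]
\end{lemma}

\begin{proof}
Let $f\in L^2(-V/N,V/N)$ have norm $1$, and put
$\Phi(y)=\int f(\theta)e(y\theta)\,d\theta$. By Plancherel, $\|\Phi\|_2=1$ and
$\|\Phi'\|_2\le2\pi V/N$. Fix $w_1\in C_c^\infty(0,\infty)$ equal to $1$ on
$[\frac12,2]$, and put $\Psi(u)=w_1(e^u/N)\Phi(e^u)$. Then
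$\|\Psi\|_2^2\ll1/N$ and $\|\Psi'\|_2^2\ll V^2/N$. Writing
$\Psi(u)=\int\widehat\Psi(t)e^{-itu}dt$, we deduce that
$\int|\widehat\Psi(t)|^2(1+t^2/V^2)\,dt\ll1/N$. Now
\[
\int f(\theta)\sum_nb_ne(n\theta)\,d\theta=\sum_nb_n\Psi(\log n)
=\intR\widehat\Psi(t)\sum_nb_nn^{-it}\,dt .
\]
Apply Cauchy's inequality on the right and take the supremum over $f$.
\end{proof}

\begin{lemma}\label{lem:sep}
For $c\le Y/T$ we have $K_c\ll T^3N^{-1}G_c$, where
\[
G_c=\sum_{x\bmod c}\intR
\Big|\sum_na_ne\Big(\frac{nx}c\Big)n^{-it}\Big|^2d_{Y/c}t .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:Kc} put $y=\frac12\log(m/n)$ and substitute $\xi=u+y$. By
\eqref{eq:key}, the cosine becomes
$\frac12\sum_\pm e(\pm(me^u+ne^{-u})/c)$. The weight becomes
\[
\psi(Ty)\kappa(Ty+Tu)=\intR\omega(Tu,\tau)(m/n)^{-i\tau T}d\tau ,
\]
where $\omega(z,\tau)=\frac1\pi\int\psi(\xi)\kappa(\xi+z)e^{2i\tau\xi}d\xi$.
This vanishes for $|z|>1$, and it is $O((1+|\tau|)^{-4})$ by partial
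integration. Put $F_\tau(\theta)=\sum_na_nn^{-i\tau T}e(n\theta)$. Opening the
Kloosterman sum gives the exact formula
\[
K_c=\frac{T^3}c\sum_\pm\intR\int_{-1/T}^{1/T}\omega(Tu,\tau)
\sumstar_{x\bmod c}F_\tau\Big(\frac{x\pm e^u}c\Big)
\overline{F_\tau\Big(\frac{-\bar x\mp e^{-u}}c\Big)}\,du\,d\tau .
\]
Bound the product by the sum of the two squares. In the first square write the
argument as $(x\pm1)/c+\theta$, with $\theta=\pm(e^u-1)/c$. In the second write
it as $(-\bar x\mp1)/c+\theta$, with $\theta=\mp(e^{-u}-1)/c$. In both cases
$|\theta|\le2/(cT)$ and $|du/d\theta|\ll c$, and the numerators are distinct
modulo $c$. By positivity,
\[
K_c\ll T^3\intR\sum_{x\bmod c}\int_{|\theta|\le2/(cT)}
\Big|F_\tau\Big(\frac xc+\theta\Big)\Big|^2d\theta\,
\frac{d\tau}{(1+|\tau|)^4}.
\]
Let $V=Y/c$, so that $V\ge T$ and $V/N=T^\eps/(cT)\ge2/(cT)$. Apply Lemma
\ref{lem:convert} with $b_n=a_nn^{-i\tau T}e(nx/c)$. By \eqref{eq:shift},
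removing the twist $n^{-i\tau T}$ costs at most $(1+|\tau|)^2$, so the
$\tau$-integral still converges.
\end{proof}

\section{Passing to Dirichlet characters}

From now on $a_n$ is given by \eqref{eq:an}. To express $G_c$ through
$L$-functions we must account for finitely many Euler factors.

\begin{lemma}\label{lem:euler}
Let $l,d\ge1$, and let $\chi\bmod q$ be induced by the primitive character
$\chi^*$. Then
\[
D(s):=\sum_n\frac{A(l,dn)\chi(n)}{n^s}=E(s)L(\phi\times\chi^*,s),
\]
where $E$ is a Dirichlet polynomial with $E(s)\ll(ldq)^\eps M(ld)$ for
$\re s\ge\frac12$.
\end{lemma}

\begin{proof}
By multiplicativity $E=\prod_pE_p$, where, for $p^a\,\|\,l$ and $p^b\,\|\,d$,
\[
E_p=P_p(X)\sum_{k\ge0}A(p^a,p^{b+k})\big(\chi(p)p^{-s}\big)^k,\qquad
X=\chi^*(p)p^{-s}.
\]
If $p\nmid ldq$ then $E_p=1$. By the divisor bound it suffices to show, for the
other primes, that $E_p$ is a polynomial in $X$ of size
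$O((a+1)^2(b+1)^2M(p)^{a+b})$. Note that $M(p)|X|\le1$ by Lemma \ref{lem:M}.

If $p\mid q$, only the term $k=0$ is present and $|P_p(X)|\le8$, so
\eqref{eq:Abound} applies. If $p\nmid q$, then $\chi(p)p^{-s}=X$. By
\eqref{eq:local} and \eqref{eq:hecke}, the sequence $A(p^a,p^{b+k})$ satisfies
$z_k-A_1z_{k-1}+\overline{A_1}z_{k-2}-z_{k-3}=0$ for $k\ge3$. Hence $E_p$ has
degree at most $2$ in $X$. The coefficient of $X^i$ in $P_p$ is at most
$3M(p)^i$ in modulus, so by \eqref{eq:Abound} the coefficient of $X^k$ in $E_p$
is $O((a+1)^2(b+1)^2M(p)^{a+b+k})$. This proves the claim.
\end{proof}

\begin{lemma}\label{lem:G}
Under the hypotheses of Theorem \ref{thm:goal},
\[
\sum_{c\le Y/T}G_c\ll T^{O(\eps)}(1+|v|)^2M(l)^2
\sum_{k\le Y/T}M(k)^2\mathcal L_k ,
\]
where
\[
\mathcal L_k=\sum_{f\le Y/(kT)}\ \sumstar_{\chi\bmod f}
\intR|L(\phi\times\chi,\tfrac12+it)|^2\,d_{Y/(kf)}t .
\]
\end{lemma}

\begin{proof}
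Put $b_n=a_nn^{-it}$. Use orthogonality modulo $c$, sort the classes $r$ by
$d=(r,c)$, and use orthogonality of the characters modulo $q=c/d$. This gives
\[
\sum_{x\bmod c}\Big|\sum_nb_ne\Big(\frac{nx}c\Big)\Big|^2
=c\sum_{r\bmod c}\Big|\sum_{n\equiv r\ (c)}b_n\Big|^2
=\sum_{dq=c}\frac c{\varphi(q)}\sum_{\chi\bmod q}
\Big|\sum_nb_{dn}\chi(n)\Big|^2 .
\]
The Mellin transform $\widetilde w$ decays rapidly on vertical lines, and $D(s)$
is entire and of polynomial growth there. By Mellin inversion and a contour
shift,
\[
\sum_nb_{dn}\chi(n)=\frac{d^{-1/2-it-iv}}{2\pi}\intR\widetilde w(iy)
\Big(\frac Nd\Big)^{iy}D(\tfrac12+it+iv+iy)\,dy .
\]
Cauchy's inequality, Lemma \ref{lem:euler} and \eqref{eq:shift} therefore give
\[
G_c\ll T^{O(\eps)}(1+|v|)^2M(l)^2\sum_{dq=c}\frac{q\,M(d)^2}{\varphi(q)}
\sum_{\chi\bmod q}\intR|L(\phi\times\chi^*,\tfrac12+it)|^2\,d_{Y/c}t .
\]
Here $q/\varphi(q)\ll T^\eps$. Let $f$ be the conductor of $\chi$ and write
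$c=kf$. Then $d\mid k$, so $M(d)\le M(k)$, and there are $O(T^\eps)$ choices of
$d$ for each $k$. Since $k$, $d$ and $\chi^*$ determine $c$ and $\chi$, summing
over $c$ proves the lemma.
\end{proof}

\section{Final step: Gallagher's large sieve}

\begin{proof}[Proof of Theorem \ref{thm:goal}]
Split $\mathcal L_k$ into dyadic ranges $Q\le f<2Q$, with $1\le Q\le Y/(kT)$. In
such a range $Y/(kf)\le V:=Y/(kQ)$, and $V\ge T$. As $QV=Y/k$, Lemma
\ref{lem:GL1} gives
\[
\mathcal L_k\ll T^{O(\eps)}\Big(\frac{Y^2}{k^2T}+\frac{Y^{3/2}}{k^{3/2}}\Big)
\ll T^{O(\eps)}\frac{N}{k^{3/2}}\Big(\frac N{T^3}+\frac{N^{1/2}}{T^{3/2}}\Big)
\ll T^{O(\eps)}\frac N{k^{3/2}} .
\]
The series $\sum_kM(k)^2k^{-3/2}$ converges by Lemma \ref{lem:M}. Hence Lemmas
\ref{lem:sep} and \ref{lem:G} yield
\[
\sum_{c\le Y/T}|K_c|\ll T^{3+O(\eps)}(1+|v|)^2M(l)^2 .
\]
Lemma \ref{lem:M} also gives $\sum_n|a_n|^2\ll T^{O(\eps)}M(l)^2$. Inserting
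these two bounds in Lemma \ref{lem:kuz} proves Theorem \ref{thm:goal}, and with
it Theorem \ref{thm:main}.
\end{proof}

\end{document}
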